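\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{amssymb, amsthm, amsmath}
\usepackage[pdfborder={0 0 0}]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Sph}{\mathbf{S}^{d-1}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\renewcommand{\epsilon}{\varepsilon}

\title{Maximal displacement of $d$-dimensional branching Brownian motion:
a short proof with straight barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}

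\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Mallein's theorem on branching Brownian motion in $\R^d$: the largest distance to the origin at time $t$ is tight around $\sqrt{2}t+\frac{d-4}{2\sqrt{2}}\log t$, and exceeds this value by $y \in [1,t^{1/2}]$ with probability of order $ye^{-\sqrt{2}y}$. The only ballot estimate we need is the reflection principle. The proof uses no curved barrier, no Bessel process and no discretisation of the sphere, and it does not assume the one-dimensional case.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Fix an integer $d \geq 1$. In a \textit{branching Brownian motion} (BBM) in $\R^d$, every individual follows a standard Brownian motion and splits in two at rate $1$, independently of the others. Children start where their parent split, and the initial population is one individual at the origin. We denote by $\calN_t$ the population at time $t$ and by $(X_s(u), s \leq t)$ the ancestral path of $u \in \calN_t$. We study the maximal displacement
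\[
  R_t = \max_{u \in \calN_t} \norm{X_t(u)},
  \quad \text{to be compared with} \quad
  m_t = \sqrt{2}t + \frac{d-4}{2\sqrt{2}} \log t .
\]

For $d=1$, the tightness of $R_t-m_t$ goes back to Bramson \cite{Bra78}. In higher dimensions, G\"artner \cite{Gar82} located the front of the F-KPP equation at radius $\sqrt{2}t - \frac{d+2}{2\sqrt{2}}\log t$, and Mallein \cite{Mal15} found that the farthest individuals lie well beyond this front, at distance $m_t$. Kim, Lubetzky and Zeitouni \cite{KLZ23} then proved that $R_t-m_t$ converges in law, and the extremal process was identified in \cite{BKLMZ24}. More recently, Bezborodov and Gantert \cite{BeG23} extended tightness to radially symmetric branching random walks, and Graham, Mytnik and Ryzhik \cite{GMR26} gave an integral test for the values of $R_t$ at exceptional times.

The purpose of this article is to give a simpler proof of the main result of \cite{Mal15}.

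\begin{theorem}[Mallein]
\label{thm:main}
Let $d \geq 1$. The family $(R_t-m_t, t \geq 1)$ is tight. Furthermore, there is a constant $C>0$ such that for all $t \geq 1$ and $y \in [1,t^{1/2}]$,
\begin{equation}
  \label{eqn:main}
  C^{-1} ye^{-\sqrt{2}y} \leq \P(R_t \geq m_t + y) \leq C ye^{-\sqrt{2}y}.
\end{equation}
\end{theorem}

Below, $a \lesssim b$ means that $a \leq Cb$ for a constant $C$ depending only on $d$, and $a \asymp b$ means that $a \lesssim b \lesssim a$. We write $\E[Y;A]$ for $\E[Y\mathbf{1}_A]$, and $\sigma$ for the uniform probability on the unit sphere $\Sph$, which is $\{-1,1\}$ when $d=1$.

The proof in \cite{Mal15} confines the process to a ball whose radius has two logarithmic corrections, and therefore rests on two-sided ballot estimates for curved barriers. It also needs a net of $t^{(d-1)/2}$ directions, a pathwise control of the transverse motion, and separate second moment computations for equal and for distinct directions. Curved barrier estimates are likewise needed in \cite{BeG23}, and in \cite{KLZ23}, where the norm is treated as a Bessel process. We avoid these steps by means of two observations.

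The first one concerns the upper bound. Let $\lambda = m_t/t$, and sort the individuals ending beyond $m_t+y$ by the maximum $y+k$ of $\norm{X_s(u)}-\lambda s$ and by the time $s$ at which it is attained. Ignoring powers of $k$, on average $ye^{-\lambda(y+k)}f(s)$ individuals reach this level for the first time around time $s$, and each has on average $e^{\lambda k}g(s)$ suitable descendants. The functions $f$ and $g$ are explicit. The product of these two numbers is summable in $s$ but not in $k$. However, a probability that is bounded by $e^{\lambda k}g(s)$ is also bounded by $(e^{\lambda k}g(s))^{1-\epsilon}$, and this makes both sums converge.

The second one concerns the lower bound. For each direction $v$ we count individuals using only the projection $X_s(u)\cdot v$, with no constraint on the norm, and we integrate this count over $v$. The first moment is then a one-dimensional quantity. In the second moment, the transverse motion enters only through the Laplace transform of one Gaussian variable.

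\begin{remark}
Several ingredients are borrowed. The use of projections and the final passage from \eqref{eqn:main} to tightness follow \cite{Mal15}. The decomposition by the time and level of the extremum of a path, with two competing first moment bounds, comes from A\"id\'ekon \cite[Lemma 3.3]{Aid13}. He applies it in dimension one, to the last part of the time interval and with a two-level barrier; see also \cite{BDZ16} for a related use of the time of the extremum. The second moment method under a straight line of slope close to $m_t/t$ is that of Roberts \cite{Rob13}, in dimension one. Functionals of the projected BBM are integrated over the sphere by Stasi\'nski, Berestycki and Mallein \cite{SBM21}, in their study of the derivative martingale. Our contribution is to combine these ideas so that straight barriers suffice for both bounds, in every dimension.
\end{remark}

Section \ref{sec:lemmas} recalls the first and second moment formulas for the BBM, which are the only results on branching processes that we quote, and proves three elementary estimates. The upper bound of \eqref{eqn:main} is proved in Section \ref{sec:upperbound}. Section \ref{sec:lowerbound} contains the lower bound and the end of the proof of Theorem \ref{thm:main}.

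\section{Preliminary lemmas}
\label{sec:lemmas}

We use throughout the notation
\[
  \alpha = \frac{d-1}{2}, \qquad \epsilon = \frac{1}{2d+4}, \qquad
  \lambda = \frac{m_t}{t}, \qquad \gamma = 1 - \frac{\lambda^2}{2},
\]
and we fix $\mu \in (\sqrt{2},3/2]$ such that $(1-\epsilon)\mu < \sqrt{2}$. Since $\lambda \to \sqrt{2}$ as $t \to \infty$, there are $\delta>0$ and $t_0 \geq 1$, depending only on $d$, such that for $t \geq t_0$,
\begin{equation}
  \label{eqn:parameters}
  \max\big(1,(1-\epsilon)\mu\big) + \delta \leq \lambda \leq \mu - \delta .
\end{equation}
Until the proof of Theorem \ref{thm:main}, \emph{we assume that $t \geq t_0$ and $y \in [1,t^{1/2}]$}. We have $\gamma t = (\frac32-\alpha)\log t - \frac{(d-4)^2(\log t)^2}{16t}$ and $|\lambda-\sqrt{2}|\,y \lesssim 1$, hence
\begin{equation}
  \label{eqn:gamma}
  e^{\gamma s} \asymp (1+t)^{(3/2-\alpha)s/t} \quad \text{for } s \in [0,t],
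  \qquad \text{and} \qquad e^{-\lambda y} \asymp e^{-\sqrt{2}y}.
\end{equation}

\subsection{The many-to-few lemmas}

Let $B$ be a standard Brownian motion in $\R^d$ with natural filtration $(\calG_s)$. Let $F$ and $G$ be non-negative measurable functionals of a path on $[0,T]$, where $T \geq 0$. The next two identities are classical, see \cite[Sections 4.1 and 4.2]{HaR17}.

\begin{lemma}[Many-to-one]
\label{lem:one}
We have $\E\big[\sum_{u \in \calN_T} F(X(u))\big] = e^T \E[F(B)]$.
\end{lemma}

\begin{lemma}[Many-to-two]
\label{lem:two}
With $F_s = e^{T-s}\E[F(B) \mid \calG_s]$ and $G_s = e^{T-s}\E[G(B) \mid \calG_s]$,
\[
  \E\bigg[ \sum_{u,u' \in \calN_T} F(X(u))\,G(X(u')) \bigg]
  = e^T \E[F_TG_T] + 2\int_0^T e^{s} \E[F_sG_s]\,ds .
\]
\end{lemma}

\subsection{Ballot estimates for a straight line}

Let $\beta$ be a standard real Brownian motion and $x \geq 0$. The gap between $\beta$ and the line of slope $\lambda$ started from $x$ is $D_r = x + \lambda r - \beta_r$. For $s \geq 0$ we put
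\[
  h_s(x) = e^s \E\big[ e^{-\mu D_s} ;\, D_r \geq 0 \text{ for all } r \leq s \big].
\]

\begin{lemma}
\label{lem:ballot}
For all $s \geq 0$ and $x \geq 0$,
\begin{equation}
  \label{eqn:ballotUpper}
  h_s(x) \lesssim \frac{(1+x)\,e^{-\lambda x}\, e^{\gamma s}}{(1+x+s)^{3/2}} .
\end{equation}
For all $x \in [1,2t^{1/2}]$,
\begin{equation}
  \label{eqn:ballotLower}
  e^t\, \P\big( D_t \leq 1,\ D_r \geq 0 \text{ for all } r \leq t \big) \gtrsim x e^{-\lambda x}\, t^{-\alpha}.
\end{equation}
\end{lemma}

\begin{proof}
By the Girsanov theorem and the reflection principle, for $s>0$ and $z>0$,
\[
  e^s\, \P\big( D_s \in dz,\ D_r \geq 0 \text{ for all } r \leq s \big)
  = e^{\gamma s + \lambda (z-x)}\, \frac{e^{-(z-x)^2/(2s)}}{\sqrt{2\pi s}} \big(1-e^{-2xz/s}\big)\, dz .
\]
Let $\eta = \mu - \lambda \in [\delta,1]$. If $s \geq 1+x$, we use $1-e^{-2xz/s} \leq 2xz/s$ to get
\[
  e^{\lambda x - \gamma s}h_s(x) \leq x s^{-3/2} \int_0^\infty z e^{-\eta z}\,dz \lesssim x\,(1+x+s)^{-3/2}.
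\]
If $s<1+x$, we drop the barrier to get
\[
  e^{\lambda x - \gamma s}h_s(x) \leq \E\big[e^{-\eta(x+\beta_s)}\big] = e^{-\eta x + \eta^2 s/2}
  \leq 2e^{-\delta x/2} \lesssim (1+x+s)^{-3/2}.
\]
This proves \eqref{eqn:ballotUpper}. For \eqref{eqn:ballotLower}, take $s=t$ and $z \in (0,1]$. Both $(z-x)^2/(2t)$ and $2xz/t$ are at most $4$, so the density above is $\gtrsim e^{\gamma t - \lambda x}xz\,t^{-3/2}$. Finally, $e^{\gamma t}t^{-3/2} \asymp t^{-\alpha}$ by \eqref{eqn:gamma}.
\end{proof}

The functions $f$ and $g$ mentioned in the introduction are defined for $s \in [0,t]$ by
\[
  f(s) = e^{\gamma s}(1+s)^{\alpha - 3/2}, \qquad
  g(s) = \Big(\frac{t}{1+s}\Big)^{\alpha} \frac{e^{\gamma(t-s)}}{(1+t-s)^{3/2}} .
\]
As $\lambda \geq 1+\delta$, it follows from \eqref{eqn:ballotUpper} that for $s \in [0,t]$ and $x \geq 0$,
\begin{equation}
  \label{eqn:future}
  h_{t-s}(x) \lesssim \Big(\frac{1+s}{t}\Big)^{\alpha} g(s)\, e^{-x}.
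\end{equation}

\begin{lemma}
\label{lem:fg}
Let $\omega(s) = 1 + \min(s,t-s)$. For all $s \in [0,t]$,
\[
  f(s)g(s) \asymp \omega(s)^{-3/2}
  \qquad \text{and} \qquad
  \omega(s)^{-(d+2)/2} \lesssim g(s) \lesssim 1 .
\]
In particular, $f(s)g(s)^{1-\epsilon} \lesssim \omega(s)^{-5/4}$ and $f(s)g(s)^2 \lesssim \omega(s)^{-3/2}$.
\end{lemma}

\begin{proof}
Let $\psi(s) = (1+t)^{s/t}/(1+s)$. By \eqref{eqn:gamma},
\[
  f(s)g(s) \asymp \Big(\frac{1+t}{(1+s)(1+t-s)}\Big)^{3/2} \asymp \omega(s)^{-3/2}
  \qquad \text{and} \qquad
  g(s) \asymp \psi(s)^\alpha\, \psi(t-s)^{3/2}.
\]
Since $\alpha+3/2 = (d+2)/2$, it remains to check that $1/\omega \leq \psi \leq 1$. Bernoulli's inequality $(1+t)^{s/t} \leq 1+s$ gives $\psi(s) \leq 1$. Applied at $t-s$, it gives $\psi(s) \geq (1+t)^{-(t-s)/t} \geq 1/(1+t-s)$. The bound $\psi(s) \geq 1/(1+s)$ is obvious.
\end{proof}

\subsection{A geometric estimate}

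All the geometry we need is contained in the following standard fact.

\begin{lemma}
\label{lem:sphere}
For $x \in \R^d$, the integral $\int e^{x \cdot v}\sigma(dv)$ is a non-decreasing function of $\norm{x}$, and
\[
  \int e^{x \cdot v}\,\sigma(dv) \asymp (1+\norm{x})^{-\alpha}\, e^{\norm{x}} .
\]
\end{lemma}

\begin{proof}
Write $x = Lw$ with $L>0$ and $w \in \Sph$. By symmetry the integral equals $\int \cosh(L\, w \cdot v)\sigma(dv)$, which does not depend on $w$ and is non-decreasing in $L$. We have $1-w\cdot v = \norm{v-w}^2/2$, and a cap of radius $r>0$ has measure $\asymp \min(1,r)^{d-1}$. Therefore
\begin{align*}
  e^{-L}\int e^{x \cdot v}\,\sigma(dv)
  &= \int_0^\infty e^{-z}\,\sigma\big(\{v : \norm{v-w}^2 \leq 2z/L\}\big)\,dz \\
  &\asymp \int_0^\infty e^{-z} \min(1,z/L)^\alpha\, dz \asymp (1+L)^{-\alpha}. \qedhere
\end{align*}
\end{proof}

\section{The upper bound of Theorem \ref{thm:main}}
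\label{sec:upperbound}

Let $k \geq 1$ and $0 \leq j < t$ be integers, and write $\ell_s = y+k+\lambda s$. We denote by $E_{j,k}$ the event that some $u \in \calN_t$ satisfies the three conditions
\begin{itemize}
  \item[(i)] $\norm{X_s(u)} \leq \ell_s$ for all $s \leq t$;
  \item[(ii)] $\norm{X_s(u)} \geq \ell_s - 1$ for some $s \in [j,\min(j+1,t)]$;
  \item[(iii)] $\norm{X_t(u)} \geq m_t+y$.
\end{itemize}

\begin{lemma}
\label{lem:block}
We have $\P(E_{j,k}) \lesssim ye^{-\lambda y}\, k e^{-\delta k}\, f(j)g(j)^{1-\epsilon}$.
\end{lemma}

\begin{proof}
Let $\calM$ be the set of $u' \in \calN_j$ such that $\norm{X_s(u')} \leq \ell_s$ for all $s \leq j$. Condition on the process up to time $j$, and let $p(x)$ be the probability that an individual of $\calM$ located at $x$ has a descendant satisfying (i)--(iii). By the union bound,
\begin{equation}
  \label{eqn:union}
  \P(E_{j,k}) \leq \E\bigg[\sum_{u' \in \calM} p(X_j(u'))\bigg].
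\end{equation}
We bound $p(x)$ in two ways, for $\norm{x} \leq \ell_j$. We set $\theta = \ell_j/(1+j)$ and note that $\theta \geq 1$.

First, (ii) requires a descendant to move away from $x$ by at least $\ell_j - \norm{x} - 1$ within one unit of time. As $\sup_{s \leq 1}\norm{B_s}$ has exponential moments of all orders, Lemma \ref{lem:one} gives
\begin{equation}
  \label{eqn:firstway}
  p(x) \leq e\, \P\Big( \sup_{s \leq 1}\norm{B_s} \geq \ell_j - \norm{x} - 1 \Big)
  \lesssim e^{-\mu(\ell_j - \norm{x})/\epsilon}.
\end{equation}

Second, we have $m_t+y = \ell_t-k \leq 3t$, so by Lemma \ref{lem:sphere} condition (iii) implies
\[
  1 \lesssim t^\alpha e^{\mu k} \int e^{-\mu(\ell_t - X_t(u)\cdot v)}\,\sigma(dv).
\]
Moreover, (i) implies that $\ell_s - X_s(u)\cdot v \geq 0$ for all $s \leq t$ and $v \in \Sph$. Summing over the descendants, then using Lemma \ref{lem:one}, \eqref{eqn:future} and Lemma \ref{lem:sphere} in turn, we find
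\begin{equation}
  \label{eqn:secondway}
  \begin{split}
  p(x) &\lesssim t^\alpha e^{\mu k} \int h_{t-j}(\ell_j - x\cdot v)\,\sigma(dv) \\
  &\lesssim e^{\mu k} (1+j)^\alpha g(j) \int e^{x \cdot v - \ell_j}\,\sigma(dv)
  \lesssim e^{\mu k} g(j)\,\theta^{-\alpha}.
  \end{split}
\end{equation}

We multiply \eqref{eqn:firstway} raised to the power $\epsilon$ by \eqref{eqn:secondway} raised to the power $1-\epsilon$:
\begin{equation}
  \label{eqn:interpolation}
  p(x) \lesssim \big( e^{\mu k} g(j)\,\theta^{-\alpha} \big)^{1-\epsilon}\, e^{-\mu(\ell_j - \norm{x})}.
\end{equation}
It remains to sum the last factor over $\calM$. By Lemma \ref{lem:sphere}, it is $\lesssim \ell_j^\alpha \int e^{-\mu(\ell_j - x\cdot v)}\sigma(dv)$. Every projection of the path of an individual of $\calM$ stays below $\ell$ up to time $j$. Hence Lemma \ref{lem:one} and \eqref{eqn:ballotUpper}, in which $1+y+k+j \asymp \ell_j$, yield
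\begin{equation}
  \label{eqn:past}
  \E\bigg[\sum_{u' \in \calM} e^{-\mu(\ell_j - \norm{X_j(u')})}\bigg]
  \lesssim \ell_j^\alpha\, h_j(y+k)
  \lesssim (y+k)\,e^{-\lambda(y+k)} f(j)\,\theta^{\alpha-3/2}.
\end{equation}
From \eqref{eqn:union}, \eqref{eqn:interpolation} and \eqref{eqn:past} we obtain
\[
  \P(E_{j,k}) \lesssim (y+k)\,e^{-\lambda y}\, e^{-(\lambda - (1-\epsilon)\mu)k}\,
  f(j)g(j)^{1-\epsilon}\, \theta^{\alpha\epsilon - 3/2}.
\]
The last factor is at most $1$ because $\alpha\epsilon<1/4$. The lemma follows from \eqref{eqn:parameters} and $y+k \leq 2yk$.
\end{proof}

\begin{lemma}
\label{lem:upperbound}
We have $\P(R_t \geq m_t+y) \lesssim ye^{-\sqrt{2}y}$.
\end{lemma}

\begin{proof}
If $\norm{X_t(u)} \geq m_t+y$, the maximum of $\norm{X_s(u)} - \lambda s$ over $[0,t]$ is at least $y$. It belongs to $[y+k-1,y+k]$ for some integer $k \geq 1$, and is attained in $[j,j+1]$ for some integer $0 \leq j<t$. Then $E_{j,k}$ occurs. By Lemmas \ref{lem:block} and \ref{lem:fg} and by \eqref{eqn:gamma},
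\[
  \P(R_t \geq m_t+y) \lesssim ye^{-\lambda y} \sum_{k \geq 1} ke^{-\delta k} \sum_{0 \leq j<t} \omega(j)^{-5/4}
  \lesssim ye^{-\sqrt{2}y}. \qedhere
\]
\end{proof}

\section{A local lower bound}
\label{sec:lowerbound}

Let $U$ be a closed subset of $\Sph$ with $\sigma(U)>0$ and diameter at most $1$, so that $v \cdot w \geq 1/2$ for all $v,w \in U$. In this section $\ell_s = y+1+\lambda s$. For $v \in U$ we define
\[
  \calA_v = \big\{ u \in \calN_t : X_t(u)\cdot v \geq m_t+y,\ X_s(u)\cdot v \leq \ell_s \text{ for all } s \leq t \big\},
\]
and we apply the second moment method to $Z = \int_U \#\calA_v\,\sigma(dv)$. Lemma \ref{lem:one} and \eqref{eqn:ballotLower} with $x = y+1$ give at once
\begin{equation}
  \label{eqn:firstmoment}
  \E[Z] \gtrsim \sigma(U)\, ye^{-\lambda y}\, t^{-\alpha}.
\end{equation}

Let $D^v_s = \ell_s - B_s\cdot v$, and let $H^v_s$ be the event that $D^v_r \geq 0$ for all $r \leq s$. The next lemma controls the correlations between directions.

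\begin{lemma}
\label{lem:directions}
For all $v \in U$ and $s \in [0,t]$,
\[
  e^s \int_U \E\big[ e^{-D^v_s - D^w_s} ; H^v_s \big]\,\sigma(dw)
  \lesssim ye^{-\lambda y} f(s)\,(1+s)^{-2\alpha}.
\]
\end{lemma}

\begin{proof}
Let $w \in U$ and $\rho = v\cdot w \in [1/2,1]$. We decompose
\[
  D^w_s = \rho D^v_s + (1-\rho)\ell_s - \xi, \qquad \text{where } \xi = B_s\cdot(w-\rho v).
\]
The variable $\xi$ is independent of the process $B\cdot v$. It is a centred Gaussian of variance $(1-\rho^2)s \leq 2(1-\rho)s$, so $\E[e^{\xi}] \leq e^{(1-\rho)s}$. Since $1+\rho \geq \mu$ and $\ell_s - s \geq \delta s$, we get
\[
  e^s \E\big[ e^{-D^v_s - D^w_s} ; H^v_s \big]
  \leq e^{-(1-\rho)(\ell_s - s)}\, e^s \E\big[ e^{-(1+\rho)D^v_s} ; H^v_s \big]
  \leq e^{-\delta s(1 - v\cdot w)}\, h_s(y+1).
\]
By Lemma \ref{lem:sphere}, $\int e^{-\delta s(1-v\cdot w)}\sigma(dw) \lesssim (1+s)^{-\alpha}$. By \eqref{eqn:ballotUpper}, $h_s(y+1) \lesssim ye^{-\lambda y}f(s)(1+s)^{-\alpha}$.
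\end{proof}

\begin{lemma}
\label{lem:lowerbound}
We have
\[
  \P\big( \exists u \in \calN_t, \exists v \in U : X_t(u)\cdot v \geq m_t+y \big)
  \gtrsim \sigma(U)\, ye^{-\sqrt{2}y}.
\]
\end{lemma}

\begin{proof}
The condition defining $\calA_v$, applied to the path $B$, is the event $H^v_t \cap \{D^v_t \leq 1\}$. By the Markov property and \eqref{eqn:future}, for $s \in [0,t]$,
\[
  F^v_s := e^{t-s}\, \P\big( H^v_t \cap \{D^v_t \leq 1\} \mid \calG_s \big)
  \leq e^{\mu}\, h_{t-s}(D^v_s)\,\mathbf{1}_{H^v_s}
  \lesssim \Big(\frac{1+s}{t}\Big)^{\alpha} g(s)\, e^{-D^v_s}\,\mathbf{1}_{H^v_s}.
\]
We multiply the bounds for $v$ and $w$ and drop the indicator of $H^w_s$. Lemma \ref{lem:directions} then gives
\[
  Q(s) := e^s \int_U\!\int_U \E\big[F^v_sF^w_s\big]\,\sigma(dw)\,\sigma(dv)
  \lesssim \sigma(U)\, ye^{-\lambda y}\, t^{-2\alpha} f(s)g(s)^2 .
\]
By Lemma \ref{lem:fg}, $fg^2 \lesssim \omega^{-3/2}$. As $\omega(t)=1$ and $\int_0^t \omega(s)^{-3/2}ds \leq 4$, Lemma \ref{lem:two} shows that
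\[
  \E[Z^2] = Q(t) + 2\int_0^t Q(s)\,ds \lesssim \sigma(U)\, ye^{-\lambda y}\, t^{-2\alpha}.
\]
The event in the statement contains $\{Z>0\}$, and $\P(Z>0) \geq \E[Z]^2/\E[Z^2]$ by the Cauchy--Schwarz inequality. We conclude with \eqref{eqn:firstmoment} and \eqref{eqn:gamma}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $t \geq t_0$, the bounds \eqref{eqn:main} follow from Lemma \ref{lem:upperbound} and from Lemma~\ref{lem:lowerbound}, applied to a fixed closed cap $U$ of radius $1/2$. For $1 \leq t \leq t_0$, the variable $y$ stays in a compact set, so $ye^{-\sqrt{2}y} \asymp 1$. Following a single line of descent, we also have
\[
  1 \geq \P(R_t \geq m_t+y) \geq \P(\norm{B_t} \geq m_t+y) \gtrsim 1 .
\]
Thus \eqref{eqn:main} holds for all $t \geq 1$.

We turn to tightness. On a bounded interval $[1,T]$, the function $m_t$ is bounded and $\P(R_t \geq K) \leq e^T\P(\norm{B_T} \geq K)$ by Lemma \ref{lem:one}. It is therefore enough to prove that
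\[
  \lim_{K \to \infty} \limsup_{t \to \infty} \P(|R_t - m_t| \geq K) = 0 .
\]
The right tail is controlled by \eqref{eqn:main}, which also shows that $q = \inf_{t \geq 1}\P(R_t \geq m_t)$ is positive. For the left tail, fix $T,L>0$ and let $t \geq T+1$. Given the process up to time $T$, each individual of $\calN_T$ has, independently and with probability at least $q$, a descendant at time $t$ at distance at least $m_{t-T}$ from its own position. If one of them does and $R_T \leq L$, then $R_t \geq m_{t-T}-L$. Since $m_t - m_{t-T} \to \sqrt{2}\,T$ as $t \to \infty$, we deduce that
\[
  \limsup_{t \to \infty} \P(R_t \leq m_t - 2T - L) \leq \P(R_T > L) + \E\big[(1-q)^{\#\calN_T}\big].
\]
As $\#\calN_T \to \infty$ almost surely, the right-hand side tends to $0$ when $L \to \infty$ and then $T \to \infty$.
\end{proof}

\end{document}
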